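\documentclass{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}

\title{Optimal bounds on non-recognizability for sequences of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to a morphism $\sigma:\A\to\B^+$ a multiplicity, which counts desubstitutions of an aperiodic point and equals $1$ exactly when $\sigma$ is recognizable for aperiodic points. We show that a morphism of multiplicity $k$ factors through an alphabet of $|\A|-k+1$ letters. This is optimal, and it solves a problem of Karhum\"aki and Ma\v{n}uch (2002) on disjoint factorizations of bi-infinite words. Next we prove that $(m_n)$ is the sequence of multiplicities of a directive sequence of alphabet rank at most $K$ if and only if $\sum_n(m_n-1)\le K-2$. This strengthens the eventual recognizability theorems of Berth\'e, Steiner, Thuswaldner and Yassawi (2019) and of B\'eal, Perrin, Restivo and Steiner (2023). As an application, an almost $d$-to-one factor map between infinite minimal shifts lowers a finite topological rank by at least $d-1$. Finally we give a negative answer, on three letters, to a question of Berth\'e et al.\ on bounded-to-one Bratteli--Vershik extensions.
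\end{abstract}

\maketitle

\section{Introduction}

A morphism $\sigma:\A\to\B^+$ is \emph{recognizable} when a bi-infinite word can be tiled in at most one way by the words $\sigma(a)$, the sequence of tiles being taken from a prescribed shift. Moss\'e \cite{Mos} proved that primitive aperiodic substitutions have this property, and Bezuglyi, Kwiatkowski and Medynets \cite{BKM} removed primitivity. Berth\'e, Steiner, Thuswaldner and Yassawi \cite{BSTY} turned to sequences of morphisms $\bs=(\sigma_n)_{n\ge0}$ with $\sigma_n:\A_{n+1}\to\A_n^+$. Assuming that the \emph{alphabet rank} $K=\liminf|\A_n|$ is finite, together with a mild condition on languages, they proved that $\sigma_n$ is recognizable for aperiodic points for all but finitely many~$n$. B\'eal, Perrin, Restivo and Steiner \cite{BPRS} removed the extra condition and showed that there are at most $K-2$ exceptional levels, a bound that is attained.

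These results count the levels at which recognizability fails, without measuring how badly it fails. The proof in \cite{BPRS} rests on a theorem of Karhum\"aki, Ma\v{n}uch and Plandowski \cite{KMP}: if an aperiodic point has two tilings, then $\sigma$ factors through $|\A|-1$ letters. Karhum\"aki and Ma\v{n}uch \cite{KM} asked whether this effect is cumulative, that is, whether $k$ tilings with pairwise no common cut allow one to factor through $|\A|-k+1$ letters. They proved this for $k=3$ when the words $\sigma(a)$ form a prefix set. They also noted that $k\le|\A|$ always holds, a bound that was applied to $S$-adic shifts in \cite{DDMP}. We know of no earlier solution of their problem.

We have three main results. They involve \emph{sunflowers}, that is, families of tilings in which a tile shared by two members is shared by all. Any two distinct tilings form a sunflower, and so do tilings with pairwise no common cut. The \emph{multiplicity} of a morphism is the largest size of a sunflower of tilings of an aperiodic point.

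The first result, Theorem~\ref{t:full}, states that a morphism of multiplicity $k$ factors through $|\A|-k+1$ letters. This answers the question of Karhum\"aki and Ma\v{n}uch, with no assumption on~$\sigma$, and the bound is attained for all values of the parameters. It also gives the optimal form of the Infection Lemma of Downarowicz and Maass \cite{DM}.

The second result, Theorem~\ref{t:sadic}, determines all the sequences of multiplicities that can occur along a directive sequence of alphabet rank at most~$K$. They are those with
\[
\sum_{n\ge0}(m_n-1)\le K-2 .
\]
A level that is not recognizable for aperiodic points has $m_n\ge2$, so this contains the bound of~\cite{BPRS}. For primitive sequences, Theorem~\ref{t:prim} gives a multiplicative counterpart, which is again an exact characterization.

The third result concerns a factor map $\pi:X\to Y$ between infinite minimal shifts, where $X$ has finite topological rank. Improving on Golestani and Hosseini \cite{GH}, Espinoza \cite{Esp} proved that $\rank Y\le\rank X$, and that $\pi$ is almost $d$-to-one for some $d\le\rank X$. Theorem~\ref{t:factor} replaces these two inequalities by
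\[
\rank Y+d-1\le\rank X .
\]
Here $d$ is the size of a topologically generic fibre. Fibres that are typical for a measure can be infinite, and in Proposition~\ref{p:question} we use this to answer the question that closes~\cite{BSTY}.

Our proof is inspired by the dependence theorem of Louder and Wilton \cite{LW}, which bounds the rank of the graph obtained by gluing together the lifts of a closed path. We borrow their idea of performing the identifications in an order compatible with the path, called a stacking. For words, a lexicographic order on suffixes serves this purpose; such orders were applied to critical factorizations by Crochemore and Perrin \cite{CP}. Our paths are not closed, and we use aperiodicity to choose a finite window and an order for which the two ends contribute nothing. We also observe that the glued graph again comes from a morphism, which turns a count of edges into a factorization.

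Section~\ref{s:def} contains the definitions. We treat a single morphism in Section~\ref{s:full}, directive sequences in Section~\ref{s:sadic}, and factor maps in Section~\ref{s:factor}.

\section{Multiplicity}\label{s:def}

\subsection{Definitions}
We follow the notation of \cite{BSTY}. Alphabets are finite, and morphisms are non-erasing except in Remark~\ref{r:erasing}. The shift map is $T$, and a point $y$ is \emph{aperiodic} if $T^n y\ne y$ for all $n\ge1$.

Let $\sigma:\A\to\B^+$. A \emph{(centered) $\sigma$-representation} of $y\in\B^\Z$ is a pair $(h,x)$ with $x\in\A^\Z$, $y=T^h\sigma(x)$ and $0\le h<|\sigma(x_0)|$. All our representations are centered. The representation is \emph{in $X$} if $x\in X$. It cuts $y$ into the words $\sigma(x_\ell)$, $\ell\in\Z$. If $\sigma(x_\ell)$ starts at position $t_\ell$, we call $t_\ell$ a \emph{cut} and the pair $(t_\ell,x_\ell)$ a \emph{tile}. The morphism $\sigma$ is \emph{recognizable in $X$ for aperiodic points} if every aperiodic point has at most one $\sigma$-representation in~$X$.

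\begin{definition}
Distinct $\sigma$-representations of a point form a \emph{sunflower} if every tile that belongs to two of them belongs to all of them. They are \emph{disjoint} if no tile belongs to two of them.

For $X\subseteq\A^\Z$, the \emph{multiplicity} $\mult(\sigma,X)$ is the largest size of a sunflower of $\sigma$-representations in $X$ of an aperiodic point. The \emph{degree} $\deg(\sigma,X)$ is defined in the same way with disjoint representations. Both are set to $1$ if no aperiodic point has a representation in~$X$.
\end{definition}

Representations with pairwise no common cut are disjoint, and $\deg(\sigma,X)\le\mult(\sigma,X)$. Moreover, $\mult(\sigma,X)=1$ if and only if $\sigma$ is recognizable in $X$ for aperiodic points.

The \emph{combinatorial rank} $r(\sigma)$ is the least size of an alphabet $\C$ such that $\sigma=\tau\beta$ with $\beta:\A\to\C^+$ and $\tau:\C\to\B^+$. It lies between the rank of the incidence matrix $M_\sigma$ and $|\A|$. If some aperiodic point has a $\sigma$-representation, then $r(\sigma)\ge2$.

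\subsection{Representations as paths}
A \emph{flower} is a finite directed graph, with edges labelled by letters, that consists of cycles through a base vertex $o$ which are otherwise disjoint. These cycles are its \emph{petals}. A flower with edge set $E$ and vertex set $V$ has $|E|-|V|+1$ petals. We write $G_\sigma$ for the flower that has one petal labelled $\sigma(a)$ for each $a\in\A$. This is the classical flower automaton, which is used for recognizability in \cite{BPR}.

A \emph{lift} of $y$ to a flower is a bi-infinite path $(p_t)_{t\in\Z}$ whose edge $p_t$ has label $y_t$ for all~$t$. Lifts to $G_\sigma$ correspond bijectively to $\sigma$-representations, and two representations cover position $t$ by the same tile exactly when their lifts have the same edge at time~$t$. Hence distinct lifts $p^1,\dots,p^k$ form a sunflower if and only if, for each $t$, the edges $p^1_t,\dots,p^k_t$ are all equal or pairwise distinct. They are disjoint if and only if the second case holds for all~$t$.

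\section{Multiplicity in the full shift}\label{s:full}

\subsection{Statement of the result}

\begin{theorem}\label{t:full}
Every morphism $\sigma:\A\to\B^+$ satisfies
\[
\mult(\sigma,\A^\Z)\le|\A|-r(\sigma)+1 .
\]
In particular, if an aperiodic point has $k$ $\sigma$-representations with pairwise no common cut, then $\sigma$ factors through an alphabet of at most $|\A|-k+1$ letters.
\end{theorem}

For $r(\sigma)=|\A|$ this is the theorem of \cite{KMP}, which covers the full rank and permutative cases of \cite[Theorem~3.1]{BSTY}. The first part of the next corollary replaces the number $2^{|\A|-1}(|\A|-1)+2$ in the Infection Lemma \cite[Lemma~5.5]{BSTY}, and the number $|\A|+1$ given by \cite{KM}, by the optimal one.

\begin{corollary}
A point with $|\A|$ disjoint $\sigma$-representations is periodic. If $\sigma$ is injective on $\A^\Z$, then every aperiodic point has at most $|\A|-r(\sigma)+1$ $\sigma$-representations.
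\end{corollary}

\begin{proof}
For the first assertion, recall that $r(\sigma)\ge2$ if the point is aperiodic. For the second, injectivity implies that two representations with a common cut are equal.
\end{proof}

\subsection{Gluing lifts}
Let $p^1,\dots,p^k$ be lifts of $y$ to a flower $G$ with edge set $E$ and vertex set~$V$. For $t\in\Z$, let $P_t=\{p^1_t,\dots,p^k_t\}$, and let $Q_t$ be the set of sources of these edges. Then $Q_{t+1}$ is the set of their targets.

Let $\sim$ denote the smallest equivalence relations on $E$ and on $V$ for which each $P_t$ and each $Q_t$ lies in a single class. Equivalent edges have the same label, equivalent sources and equivalent targets. So there is a labelled quotient graph $G/{\sim}$, which we say is obtained by \emph{gluing} the lifts. The $k$ lifts have the same image in it.

\begin{lemma}\label{l:flower}
The graph $G/{\sim}$ is a flower whose base is the class of $o$. If $G=G_\sigma$, then it has at least $r(\sigma)$ petals.
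\end{lemma}

\begin{proof}
Consider a vertex class that does not contain $o$. Each of its members has exactly one outgoing edge and one incoming edge. If two of its members lie in the same $Q_t$, then their outgoing edges lie in $P_t$ and their incoming edges lie in $P_{t-1}$. Hence the class has exactly one outgoing and one incoming edge in $G/{\sim}$. Being a quotient of $G$, this graph is strongly connected, so it is a flower, say $G_\tau$. Each petal of $G_\sigma$ is mapped to a closed path at the base of $G_\tau$, which gives $\sigma=\tau\beta$ for some~$\beta$.
\end{proof}

\subsection{Counting petals}
The following lemma is the heart of the paper. The map $c$ in its statement will allow us to compose morphisms.

\begin{lemma}\label{l:count}
Let $p^1,\dots,p^k$ be lifts of an aperiodic point $y\in\B^\Z$ to a flower $G$ with $n$ petals. Let $c$ be a map defined on the edges of $G$. Suppose that, for each $t\in\Z$, the values $c(p^1_t),\dots,c(p^k_t)$ are all equal or pairwise distinct, and that they are pairwise distinct for some~$t$. Then $G/{\sim}$ has at most $n-k+1$ petals.
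\end{lemma}

\begin{proof}
Choose $M$ such that each set $P_t$, $t\in\Z$, is equal to $P_u$ for some $u\in[-M,M)$. The same then holds for the sets~$Q_t$.

\begin{claim}\label{c:left}
There are $L<L'\le-M$ with $Q_L=Q_{L'}$ and $y_{[L,\infty)}\ne y_{[L',\infty)}$.
\end{claim}

Let $R=2^{|V|}$. Among any $R+1$ consecutive integers there are $L<L'$ with $Q_L=Q_{L'}$. If the claim failed, then $y_{[L,\infty)}$ would have period $R!$ for arbitrarily negative $L$, and $y$ would be periodic. This proves Claim~\ref{c:left}.

\smallskip
Let $j\ge0$ be minimal with $y_{L+j}\ne y_{L'+j}$, and fix $N>\max(M,L'+j)$. Order $\B$ totally in such a way that $y_{L'+j}<y_{L+j}$, and add a symbol $\#$ that is larger than all letters. For integers $u,t\in[L,N]$, write $u\prec t$ if $y_{[u,N)}\#$ is lexicographically smaller than $y_{[t,N)}\#$. This is a total order, and
\begin{gather}
u,t<N,\quad y_u=y_t,\quad u\prec t\quad\Longrightarrow\quad u+1\prec t+1, \label{e:stack}\\
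L'\prec L,\qquad\text{and}\qquad t\prec N\ \text{ for all } t<N. \label{e:ends}
\end{gather}

We now perform the identifications in the order $\prec$. For $t\in[L,N)$, let $\equiv_t$ be the equivalence relation on $E$ generated by the sets $P_u$ with $u\in[L,N)$ and $u\prec t$. Let $f(t)+1$ be the number of its classes that meet $P_t$. Likewise, for $t\in[L,N]$, let $\approx_t$ be the equivalence relation on $V$ generated by the sets $Q_u$ with $u\in[L,N]$ and $u\prec t$. Let $g(t)+1$ be the number of its classes that meet $Q_t$.

Adding $P_t$ lowers the number of edge classes by $f(t)$, and adding $Q_t$ lowers the number of vertex classes by $g(t)$. By the choice of $M$, the final relations are~$\sim$. Therefore $G/{\sim}$ has $n-\Delta$ petals, where
\[
\Delta=\sum_{t=L}^{N-1}f(t)-\sum_{t=L}^{N}g(t).
\]

\begin{claim}\label{c:mono}
For $L\le t<N$ we have $g(t)\le f(t)$ and $g(t+1)\le f(t)$.
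\end{claim}

Let $e,e'\in P_t$ with $e\equiv_t e'$. There is a chain $e=e_0,e_1,\dots,e_\ell=e'$ such that $e_{i-1},e_i\in P_{u_i}$ with $u_i\prec t$. All edges in $P_u$ have the label $y_u$, so $y_{u_i}=y_t$ for all $i$. The sources of $e_{i-1}$ and $e_i$ lie in $Q_{u_i}$, hence the sources of $e$ and $e'$ are $\approx_t$-equivalent. The targets of $e_{i-1}$ and $e_i$ lie in $Q_{u_i+1}$, and $u_i+1\prec t+1$ by \eqref{e:stack}. Hence the targets of $e$ and $e'$ are $\approx_{t+1}$-equivalent. The source map sends $P_t$ onto $Q_t$ and the target map sends $P_t$ onto $Q_{t+1}$, so Claim~\ref{c:mono} follows.

\begin{claim}\label{c:peak}
We have $g(L)=g(N)=0$, and $f(t_0)=k-1$ for some $t_0\in[L,N)$.
\end{claim}

We have $Q_L=Q_{L'}$, and $Q_N=Q_u$ for some $u\in[-M,M)$. So \eqref{e:ends} gives $g(L)=g(N)=0$. By the choice of $M$, there are $t\in[L,N)$ such that $c$ takes $k$ values on $P_t$. Let $t_0$ be the $\prec$-smallest of them. Then $c$ is constant on each $P_u$ with $u\prec t_0$, hence on each class of $\equiv_{t_0}$. Thus $P_{t_0}$ meets $k$ classes, which proves Claim~\ref{c:peak}.

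\smallskip
By Claims~\ref{c:mono} and~\ref{c:peak},
\[
\Delta=f(t_0)-g(L)-g(N)+\sum_{t=L}^{t_0-1}\big(f(t)-g(t+1)\big)+\sum_{t=t_0+1}^{N-1}\big(f(t)-g(t)\big)\ge k-1 . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:full}}
The theorem is the case of the next proposition in which $\alpha$ is the identity and $X=\A^\Z$.

\begin{proposition}\label{p:rel}
Let $\sigma:\A\to\B^+$ and $\alpha:\C\to\A^+$ be morphisms. Suppose that every point of $X\subseteq\A^\Z$ has an $\alpha$-representation. Then
\[
r(\sigma\alpha)\le|\C|-\mult(\sigma,X)+1 .
\]
\end{proposition}

\begin{proof}
Take a sunflower of $k\ge2$ $\sigma$-representations in $X$ of an aperiodic point $y$; if there is none, there is nothing to prove. There is a natural map $c:G_{\sigma\alpha}\to G_\sigma$. It sends the petal of $b\in\C$ along the petals of the successive letters of $\alpha(b)$. Since each point of $X$ has an $\alpha$-representation, the $k$ lifts of $y$ to $G_\sigma$ are the images under $c$ of lifts $p^1,\dots,p^k$ of $y$ to $G_{\sigma\alpha}$. The sunflower property is the hypothesis of Lemma~\ref{l:count}. So gluing $p^1,\dots,p^k$ gives a flower with at most $|\C|-k+1$ petals, and we conclude by Lemma~\ref{l:flower}.
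\end{proof}

\subsection{Examples}
The first example shows that Theorem~\ref{t:full} is optimal for every combinatorial rank $r\ge2$ and every multiplicity $k\ge1$.

\begin{example}
Let the images of the letters under $\sigma$ be the $k+r-1$ words
\[
0^k,\qquad 0^j\,1\,0^{k-1-j}\quad(0\le j<k),\qquad 2,\ 3,\ \dots,\ r-1
\]
over the alphabet $\{0,\dots,r-1\}$. The matrix $M_\sigma$ has rank $r$, so $r(\sigma)=r$. The point $\cdots00100\cdots$ has $k=|\A|-r(\sigma)+1$ representations with pairwise no common cut.
\end{example}

One could hope for a bound of Nielsen--Schreier type, with about $|\A|/k$ letters, if one only wants to tile the point $y$ and not all the words $\sigma(a)$. This fails already for $k=2$.

\begin{example}
Let $z_0$ be the empty word and $z_i=z_{i-1}a_iz_{i-1}$ for $1\le i\le r$, where $a_1,\dots,a_r$ are distinct letters and $r\ge2$. Define $u_i$ by $z_r=u_iz_i$ for $0\le i<r$. Let $y$ be an aperiodic concatenation of the words $u_i$ that contains arbitrarily large powers of each of them. Let $\sigma$ have the $r+1$ images $a_1,\dots,a_r,z_r$.

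Every $u_i$ starts with $z_{r-1}$, so $z_r$ occurs in $y$ at the start of each term of the concatenation. These occurrences cover $y$. The even-numbered ones do not overlap, nor do the odd-numbered ones. Completing each family by single letters gives two disjoint $\sigma$-representations of $y$. On the other hand, the vectors of letter counts of $u_0,\dots,u_{r-1}$ are linearly independent. If $y$ has a $\tau$-representation, they lie in the column space of $M_\tau$. So $y$ cannot be tiled by fewer than $r=|\A|-1$ words.
\end{example}

\section{$S$-adic shifts and multiplicity}\label{s:sadic}

Let $\bs=(\sigma_n)_{n\ge0}$ be a directive sequence, with $\sigma_n:\A_{n+1}\to\A_n^+$, and write $\sigma_{[n,N)}=\sigma_n\cdots\sigma_{N-1}$. The shift $X_{\bs}^{(n)}$ consists of the points all of whose subwords occur in words $\sigma_{[n,N)}(a)$, and $X_{\bs}=X_{\bs}^{(0)}$. By \cite[Lemma~4.2]{BSTY}, each point of $X_{\bs}^{(n)}$ has a $\sigma_{[n,N)}$-representation in $X_{\bs}^{(N)}$ for every $N>n$.

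The sequence is \emph{everywhere growing} if $\min_a|\sigma_{[0,n)}(a)|\to\infty$. It is \emph{primitive} if for each $n$ some $\sigma_{[n,N)}$ has a positive incidence matrix; in this case all the shifts $X_{\bs}^{(n)}$ are minimal. We set
\[
m_n(\bs)=\mult(\sigma_n,X_{\bs}^{(n+1)}),\qquad d_n(\bs)=\deg(\sigma_n,X_{\bs}^{(n+1)}).
\]

\subsection{Statement of the results}

\begin{theorem}\label{t:sadic}
Let $K\ge2$. Every directive sequence $\bs$ of alphabet rank at most $K$ satisfies
\[
\sum_{n\ge0}\big(m_n(\bs)-1\big)\le K-2 .
\]
Conversely, if positive integers $m_n$ satisfy $\sum_n(m_n-1)\le K-2$, then there is an everywhere growing $\bs$ of alphabet rank at most $K$ with $m_n(\bs)=d_n(\bs)=m_n$ for all~$n$.
\end{theorem}

\begin{theorem}\label{t:prim}
Let $K\ge2$. Every primitive directive sequence $\bs$ of alphabet rank at most $K$ such that $X_{\bs}$ is infinite satisfies
\[
\prod_{n\ge0}d_n(\bs)\le K-1 .
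\]
Conversely, if positive integers $d_n$ satisfy $\prod_n d_n\le K-1$, then there is such a sequence $\bs$ with $d_n(\bs)=d_n$ for all~$n$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:sadic}}
Fix $N$ with $|\A_N|\le K$. Put $r_n=r(\sigma_{[n,N)})$ for $n<N$, and $r_N=|\A_N|$. For $n<N$, write $\sigma_{[n+1,N)}=\alpha\beta$, where $\alpha$ is defined on $r_{n+1}$ letters. Every point of $X_{\bs}^{(n+1)}$ has a $\sigma_{[n+1,N)}$-representation, hence an $\alpha$-representation. Proposition~\ref{p:rel} gives
\begin{equation}\label{e:step}
r_n\le r(\sigma_n\alpha)\le r_{n+1}-\big(m_n(\bs)-1\big).
\end{equation}
We may assume that some $n<N$ has $m_n(\bs)\ge2$; let $n_0$ be the least one. Then $X_{\bs}^{(n_0)}$ contains an aperiodic point, so $r_{n_0}\ge2$. Summing \eqref{e:step} over $n_0\le n<N$ yields $\sum_{n<N}(m_n(\bs)-1)\le K-2$. Since $N$ can be taken arbitrarily large, the first assertion follows.

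For the converse we adapt the example that shows tightness in \cite{BPRS}. Let $\ell_n=1+\sum_{j<n}(m_j-1)$ and $\A_n=\{0,1,\dots,\ell_n\}$. Writing $\ell=\ell_n$ and $m=m_n$, define
\[
\sigma_n(i)=0\,i\,0^{m}\quad(0\le i\le\ell),\qquad
\sigma_n(\ell+j)=0^{j+1}\,\ell\,0^{m-j}\quad(1\le j<m).
\]
This sequence is everywhere growing, and its alphabet rank is $K'=2+\sum_n(m_n-1)\le K$. For each $i\in\A_n$, the point $z_i=\cdots00.i00\cdots$ lies in $X_{\bs}^{(n)}$. We have $z_\ell=T^{j+1}\sigma_n(z_{\ell+j})$ for $0\le j<m$. The cuts of these $m$ representations lie in different residue classes modulo $m+2$. Hence $m_n(\bs)\ge d_n(\bs)\ge m_n$. The first assertion, applied with $K'$, forces equality for all~$n$. \qed

\begin{remark}\label{r:erasing}
Erasing morphisms are allowed in \cite{BPRS}, and our bound extends to them. Let only the letters with non-empty image define tiles and petals. At each level that is not recognizable for aperiodic points, let $m_n(\bs)$ be the maximum of $2$ and the multiplicity. Allow erasing morphisms in the definition of $r$.

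In the proof above, $\alpha$ is then non-erasing by minimality. Long subwords of a point of $X_{\bs}^{(n+1)}$ occur in words $\alpha(w)$, so the point has an $\alpha$-representation by compactness. The same argument gives $r_{n_0}\ge2$. The proof of Proposition~\ref{p:rel} applies unchanged to sunflowers. It remains to see that $r(\sigma_n\alpha)<r_{n+1}$ at a non-recognizable level. If $\sigma_n\alpha$ erases a letter, we discard that letter. If not, two distinct $\sigma_n$-representations of an aperiodic point give two distinct lifts to $G_{\sigma_n\alpha}$, and Theorem~\ref{t:full} applies.
\end{remark}

\subsection{Proof of Theorem~\ref{t:prim}}
The points of $X_{\bs}^{(n)}$ that have $d_n(\bs)$ disjoint $\sigma_n$-representations in $X_{\bs}^{(n+1)}$ form a non-empty closed invariant set. By minimality, this set is all of $X_{\bs}^{(n)}$.

Start from $y\in X_{\bs}$, which is aperiodic, and desubstitute $N$ times, with $d_n(\bs)$ disjoint choices at level $n$. This gives $\prod_{n<N}d_n(\bs)$ $\sigma_{[0,N)}$-representations of $y$. They are disjoint: a tile common to two of them would yield a common $\sigma_n$-tile at the first level $n$ where the choices differ. By Theorem~\ref{t:full}, the product is at most $|\A_N|-1$. This proves the first assertion.

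For the converse, let $D_n=d_0\cdots d_{n-1}$, and choose $N$ with $d_n=1$ for all $n\ge N$. Let $Y$ be a Sturmian shift. For $n\le N$, let $\A_n$ be the set of its $D_n+1$ subwords of length $D_n$, and let
\[
Y_n=\big\{(y_{[iD_n,(i+1)D_n)})_{i\in\Z}:\ y\in Y\big\}\subseteq\A_n^\Z .
\]
For $n<N$, let $\sigma_n$ cut a word of $\A_{n+1}$ into $d_n$ words of $\A_n$. Then $\sigma_n(Y_{n+1})=Y_n$, so each point of $Y_n$ has $d_n$ representations in $Y_{n+1}$ with pairwise no common cut.

By \cite{BDD}, minimal tree shifts, which include Sturmian shifts, are closed under maximal bifix decoding, and each of them is generated by a primitive directive sequence on its own alphabet. So $Y_N$ is generated by a primitive sequence $(\sigma_n)_{n\ge N}$ on $D_N+1\le K$ letters. The resulting $\bs$ is primitive, with $X_{\bs}^{(n)}=Y_n$ for $n\le N$, and $d_n(\bs)\ge d_n$ for all $n$. The first assertion, applied with $D_N+1$ in place of $K$, forces equality. \qed

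\section{Factor maps and Bratteli--Vershik representations}\label{s:factor}

\subsection{Multiplicity and topological rank}
A \emph{Kakutani--Rohlin partition} of a minimal Cantor system is a clopen partition
\[
\mathcal P=\{T^iU_a:\ a\in\A,\ 0\le i<h_a\}.
\]
It has $|\A|$ \emph{towers}, and its \emph{base} is $U=\bigcup_aU_a$. The \emph{topological rank} is the least $K$ for which there is a refining sequence of such partitions, with at most $K$ towers each and with nested bases, such that the diameters of the atoms and of the bases tend to~$0$; see \cite[Section~2.3]{DDMP}. Systems of rank $1$ are odometers, so infinite minimal shifts have rank at least~$2$.

A factor map is \emph{almost $d$-to-one} if its fibres have exactly $d$ points over a residual set. By \cite{Esp}, every factor map from a minimal shift of finite topological rank onto an infinite shift is almost $d$-to-one for some finite~$d$.

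\begin{theorem}\label{t:factor}
Let $\pi:X\to Y$ be an almost $d$-to-one factor map between infinite minimal shifts, where $X$ has finite topological rank. Then
\[
\rank Y\le\rank X-d+1 .
\]
In particular, $d\le\rank X-1$.
\end{theorem}

We need the following standard fact.

\begin{lemma}\label{l:distal}
There are $\delta>0$ and points $x_1,\dots,x_d$ in one fibre of $\pi$ such that $\operatorname{dist}(T^tx_i,T^tx_j)\ge\delta$ for all $i\ne j$ and $t\in\Z$.
\end{lemma}

\begin{proof}
The map $y\mapsto\pi^{-1}(y)$ is upper semicontinuous, so it is continuous for the Hausdorff metric on a residual set \cite{Fort}. Choose a point of continuity $y$ with fibre $\{x_1,\dots,x_d\}$, and let the distances between these points be at least $3\varepsilon$. Over some neighbourhood $W$ of $y$, every fibre meets each of the balls $B(x_i,\varepsilon)$. If $T^ty\in W$, then the $d$ points $T^tx_i$ lie in different balls, so they are at least $\varepsilon$ apart. Such times $t$ have bounded gaps by minimality, and uniform continuity provides~$\delta$.
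\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:factor}]
Let $K=\rank X$, and let $(\mathcal P_n)$ be a sequence of partitions of $X$ as in the definition of the rank. Let $\mathcal P_n'$ be the coarser partition in which the atoms of the base are merged. Take $n$ so large that the atoms of $\mathcal P_n$ have diameter less than $\delta$ and that $\pi(x)_0$ is constant on each of them.

The towers of $\mathcal P_n$ are the petals of a flower $G_n$. Its edges are the members of $\mathcal P_n$, labelled by the value of $\pi(x)_0$, and its vertices are the members of $\mathcal P_n'$. The itinerary of $x\in X$ through $\mathcal P_n$ is a lift of the aperiodic point $\pi(x)$ to $G_n$.

The itineraries of the points $x_1,\dots,x_d$ of Lemma~\ref{l:distal} are disjoint. By Lemmas~\ref{l:flower} and~\ref{l:count}, with $c$ the identity, gluing them gives a flower with at most $K-d+1$ petals. If two points in a common fibre still have different itineraries in the quotient, we glue these too. By the same lemmas with $k=2$, we obtain a flower with fewer petals. After finitely many steps we reach a flower $\Gamma_n$, with at most $K-d+1$ petals, in which the itinerary of $x$ depends only on $\pi(x)$.

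At this stage, the edges of $\Gamma_n$ are the classes of the equivalence relation on $\mathcal P_n$ generated by the pairs $A,A'$ with $\pi(A)\cap\pi(A')\ne\emptyset$. Indeed, each identification we made was of this kind, and all such pairs have been identified. The same description holds for the vertices, with $\mathcal P_n'$ in place of $\mathcal P_n$.

To each edge of $\Gamma_n$ associate the union of the sets $\pi(A)$ over its class. These finitely many closed sets are disjoint and cover $Y$, so they form a clopen partition $\mathcal Q_n$. Itineraries through $\mathcal Q_n$ are paths in the flower $\Gamma_n$. Hence $\mathcal Q_n$ is a Kakutani--Rohlin partition with at most $K-d+1$ towers. Its base is the union of the sets $\pi(A)$, where $A\in\mathcal P_n'$ runs over the class of the base of $\mathcal P_n$.

If two members of $\mathcal P_{n+1}$, or of $\mathcal P_{n+1}'$, have intersecting images, then so do the members of $\mathcal P_n$, or of $\mathcal P_n'$, that contain them. Therefore $\mathcal Q_{n+1}$ refines $\mathcal Q_n$, and the bases are nested. Finally, fix $R$. For large $n$, the word $\pi(x)_{[-R,R]}$ is constant on each member of $\mathcal P_n$ and of $\mathcal P_n'$, hence on each class. So the diameters of the atoms and of the base of $\mathcal Q_n$ tend to~$0$.
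\end{proof}

\begin{example}\label{ex:sharp}
Let $Y$ be a Sturmian shift and let $X=Y\times\Z/d\Z$, with $T(y,i)=(Ty,i+1)$. Then $X$ is a tower of height $d$ over the decoding of $Y$ by words of length $d$. As in the proof of Theorem~\ref{t:prim}, this decoding is a minimal tree shift on $d+1$ letters. Its topological rank is at most $d+1$ by \cite[Section~6]{BSTY}, so $\rank X\le d+1$. The projection onto $Y$ is $d$-to-one, and equality holds in Theorem~\ref{t:factor}.
\end{example}

\subsection{Fibres of the Bratteli--Vershik extension}
Let $\bs$ be everywhere growing, and let $(X_B,\varphi)$ be its natural Bratteli--Vershik system, as defined in \cite[Section~6]{BSTY}. A path in $X_B$ amounts to a sequence of addresses $(k_n,e_n)$, with $e_n\in\A_n$ and $0\le k_n<|\sigma_{[0,n)}(e_n)|$. Here $(k_n,e_n)$ records the letter of $\sigma_n(e_{n+1})$ whose image contains position $k_{n+1}$, and the offset inside that image. An invariant measure gives the same mass to all level $n$ addresses with the same letter.

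Almost every path determines a point of $X_{\bs}$, namely the one in which $\sigma_{[0,n)}(e_n)$ starts at position $-k_n$ for all $n$. This defines a factor map $\Psi$. The last question of \cite{BSTY} asks whether $X_{\bs}$ is a bounded-to-one factor of $X_B$, up to null sets, whenever $X_{\bs}$ is aperiodic and $\bs$ is eventually recognizable. The answer is no, even for bounded alphabets.

\begin{proposition}\label{p:question}
There is a primitive, eventually recognizable directive sequence $\bs$ on at most three letters, with $X_{\bs}$ Sturmian, that has the following property. For every ergodic invariant probability measure $\mu$ on $X_B$, no measurable factor map from $(X_B,\varphi,\mu)$ to $(X_{\bs},T)$ is finite-to-one on a set of positive measure.
\end{proposition}

\begin{proof}
Let $\A_0=\{0,1\}$. For $n\ge1$, let $\A_n=\{a,b,c\}$, $q_n=2^n$, and $w_{n,j}=a^jb^{q_n}a^{q_n-j}c$ for $0\le j<q_n$. Define
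\[
\sigma_0:\ a\mapsto0,\ b\mapsto00,\ c\mapsto1,\qquad
\sigma_n:\ a\mapsto w_{n,0},\ b\mapsto(w_{n,0}\cdots w_{n,q_n-1})^2,\ c\mapsto w_{n,0}\,a .
\]
By induction, $\sigma_{[0,n)}$ maps $a,b,c$ to $u_n,\ u_n^{q_n},\ v_n$, where
\[
u_1=0,\quad v_1=1,\quad u_{n+1}=u_n^{q_n^2+q_n}v_n,\quad v_{n+1}=u_{n+1}u_n .
\]
These are standard words, so $X_{\bs}$ is Sturmian. The sequence $\bs$ is primitive, and it is eventually recognizable by Theorem~\ref{t:sadic}. Put $h_n=|u_n|$, and note that $|v_n|\le2h_n$.

When $e_n=b$, write $k_n=j_nh_n+\kappa_n$ with $0\le j_n<q_n$ and $0\le\kappa_n<h_n$. Call a path \emph{good at $n$} if $e_{n+1}=b$ and the integer $i_n=\lfloor\kappa_{n+1}/h_n\rfloor$ satisfies $q_n\le i_n<q_n^2$. In this case position $k_{n+1}$ lies in the image of the factor $b^{q_n}$ of a word $w_{n,j}$ with $j\equiv j_{n+1}\pmod{q_n}$. Therefore
\begin{equation}\label{e:phase}
e_n=b,\qquad\kappa_n=\kappa_{n+1}-i_nh_n,\qquad j_n+j_{n+1}\equiv i_n\pmod{q_n}.
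\end{equation}

In every word $\sigma_{[0,n+1)}(e)$, the images of the level $n$ letters $a$ and $c$ fill a proportion $O(1/q_n)$ of the positions. So $\mu(e_n\ne b)=O(1/q_n)$. Given $e_{n+1}=b$, the number $\kappa_{n+1}$ is uniformly distributed. Hence a path fails to be good at $n$ with probability $O(1/q_n)$. Let $\Omega_N$ be the set of paths that are good at all $n\ge N$. By the Borel--Cantelli lemma, $\mu(\bigcup_N\Omega_N)=1$.

Define $S:\Omega_N\to\Omega_N$ by adding $(-1)^n$ to $j_n$ modulo $q_n$ and keeping $\kappa_n$, for all $n\ge N$. The addresses at lower levels are determined by the one at level $N$. The map $S$ is well defined by \eqref{e:phase}, since $q_n$ divides $q_{n+1}$, and it has no periodic points. For each $n>N$, it permutes the level $n$ cylinders that are good at $N,\dots,n-1$. These cylinders all have the same mass, and their union decreases to $\Omega_N$. So $S$ preserves the restriction of $\mu$ to $\Omega_N$. Moreover $\Psi S=\Psi$, because the image of a path contains $u_n$ at position $-\kappa_n$, and both $\kappa_n$ and $h_n-\kappa_n$ tend to infinity.

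Now let $\Phi$ be any measurable factor map to $X_{\bs}$. Let $\gamma:X_{\bs}\to\mathbb R/\Z$ be the factor map onto an irrational rotation, which is at most two-to-one. The function $\gamma\Phi-\gamma\Psi$ is invariant, hence constant almost everywhere. Any set of positive measure has a subset $F$ of positive measure that lies in some $\Omega_N$ and on which this function is constant. By Poincar\'e recurrence, $F$ contains infinitely many points of one $S$-orbit. They have the same image under $\gamma\Phi$, so $\Phi$ takes at most two values on them.
\end{proof}

Theorems~\ref{t:full}, \ref{t:sadic} and~\ref{t:prim} are optimal for all values of their parameters. For Theorem~\ref{t:factor}, we have shown optimality only when $d=1$, where the identity map attains the bound, and when $\rank Y=2$, by Example~\ref{ex:sharp}. We leave the remaining cases open.

\begin{question}
Given $r\ge3$ and $d\ge2$, what is the least topological rank of a minimal shift that admits an almost $d$-to-one factor map onto a shift of topological rank~$r$?
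\end{question}

\end{document}
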